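\documentclass[11pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red,urlcolor=blue,hypertexnames=false]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{properties}[equation]{Properties}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the local $Tb$ theorem for square functions]{A short proof of the local $Tb$ theorem for square functions in domains with Ahlfors-David regular boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

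\begin{abstract}
We give a short proof of the local $Tb$ theorem of Grau de la Herr\'an and Mourgoglou for square functions on the complement of an Ahlfors-David regular set, with $L^p$ testing conditions for any $p>1$. Apart from the dyadic cubes that appear in the statement, the only result of harmonic analysis that we use is the Hardy-Littlewood maximal theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction, history, description of the proof}\label{s1}

A local $Tb$ theorem deduces the $L^2$ boundedness of an operator from its behavior on a family of test functions $b_Q$, one for each dyadic cube $Q$, whose averages over their own cubes stay away from zero. The first such theorem, for singular integrals and bounded test functions, is due to Christ \cite{Ch}. For square functions, the version with $L^2$ test functions underlies the solution of the Kato problem \cite{AHLMcT}, and Hofmann \cite{H} showed that in $\mathbb{R}^{n+1}_+$ it is enough to have $L^p$ control for some $p>1$. Grau de la Herr\'an and Mourgoglou \cite{GM} carried this over to the complement of an Ahlfors-David regular set. Their result is Theorem \ref{main} below, and the purpose of this note is to give a simpler proof of it.

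The proof in \cite{GM} relies on a Calder\'on reproducing formula for spaces of homogeneous type, the associated $L^p$ Littlewood-Paley estimates, the vector-valued maximal inequality, and smooth cut-offs adapted to the cubes. It then passes through a lemma of John-Nirenberg type, the Carleson embedding lemma, and a $T1$ theorem modeled on \cite{CJ}. The Euclidean argument of Grau de la Herr\'an and Hofmann \cite[Section 2]{GH} has the same architecture, with the $L^p$ estimates drawn from vector-valued Calder\'on-Zygmund theory. Hofmann, Mitrea, Mitrea and Morris \cite{HMMM} treat $L^2$ testing conditions in arbitrary codimension. For non-doubling measures, which we do not consider, Martikainen and Mourgoglou \cite{MM} handle $L^p$ testing in the half-space with random grids and twisted martingales. Martikainen, Mourgoglou and Vuorinen \cite{MMV} handle weak type testing on general closed sets by combining suppression, a big pieces $Tb$ theorem and a good lambda inequality. See \cite{MMP} for recent progress on singular integrals and further references.

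Our proof dispenses with all of these tools. As in \cite{H,GM}, we follow Coifman and Meyer \cite{CM} in comparing $\Theta f$ with $\Theta1$ times a dyadic average of $f$, and we use the usual stopping time for the averages of $b_Q$. Two things are done differently.

First, the error in the Coifman-Meyer comparison is bounded in $L^q$, for all $1<q\le2$ at once, by a single Schur-type computation with ordinary martingale differences. Their orthogonality is replaced by the convexity of $t^q$. This device is the martingale form of Stein's treatment of the $g$-function through the identity $\Delta u^q=q(q-1)u^{q-2}|\nabla u|^2$ \cite[Chapter IV]{St}.

Second, once the truncated square function of $\Theta1$ is known to be bounded on a fixed portion of each cube, the theorem follows from a pointwise inequality and one integration. This replaces the John-Nirenberg lemma, the Carleson embedding and the $T1$ theorem, and it needs no a priori bound. The idea comes from the Fubini argument in the duality theorems of Fefferman and Stein \cite{FS} and of Coifman, Meyer and Stein \cite{CMS}; see \cite{FJ} for a discrete version.

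\section{Notation and Preliminaries}\label{s2}

\begin{list}{\labelitemi}{\leftmargin=1em}
\item Throughout, $E\subset\mathbb{R}^{n+1}$ is closed, $\Omega:=\mathbb{R}^{n+1}\setminus E$, $\sigma:=\mathcal{H}^n|_E$ and $\delta(Y):=\dist(Y,E)$. The letters $x,y$ stand for points of $E$, and $Y$ for a point of $\Omega$. The norm of $L^q(E,\sigma)$ is written $\|\cdot\|_q$.
\item The implicit constants in $\lesssim$ and $\approx$ depend only on $n$ and on the constants and exponents in the definitions and hypotheses.
\item We set $\Av_Qf:=\sigma(Q)^{-1}\int_Qf\,d\sigma$ and $\M f(x):=\sup_{r>0}r^{-n}\int_{B(x,r)}|f|\,d\sigma$.
\end{list}

\begin{definition}
The set $E$ is {\tt Ahlfors-David regular} ($E\in ADR$) if $\sigma(B(x,r))\approx r^n$ for all $x\in E$ and $0<r<\diam E$.
\end{definition}

We assume this from now on. The upper bound then holds for all $r>0$, and the Hardy-Littlewood maximal theorem \cite{CW} gives
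\begin{equation}\label{HL}
\|\M f\|_s\lesssim\|f\|_s,\qquad 1<s\le\infty.
\end{equation}

\begin{lemma}[{\bf Dyadic grid} \cite{Ch,D}]\label{grid}
There are $\eta>0$ and partitions $\D_k$ of $E$ into Borel sets, called cubes, with the following properties. Here $k$ runs over $\mathbb{Z}$ if $E$ is unbounded, and over the integers $k\ge k_0$, where $2^{-k_0}\approx\diam E$, if $E$ is bounded.
\begin{itemize}
\item[(1)] $\D_{k+1}$ refines $\D_k$.
\item[(2)] If $Q\in\D_k$ and $\ell(Q):=2^{-k}$, then $\diam Q\approx\ell(Q)$ and $\sigma(Q)\approx\ell(Q)^n$.
\item[(3)] $\sigma(\{x\in Q:\dist(x,E\setminus Q)\le\tau\ell(Q)\})\lesssim\tau^\eta\sigma(Q)$ for $0<\tau\le1$.
\end{itemize}
\end{lemma}

We fix any such grid and let $\D$ be the collection of all its cubes. Cubes of different generations are regarded as distinct, and $R\subseteq Q$ means that $R$ is $Q$ or a descendant of $Q$. By (2),
\begin{equation}\label{avg}
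|\Av_Qf|\lesssim\M f(x),\qquad x\in Q\in\D.
\end{equation}

\begin{definition}
Let $\mathcal{W}$ be a Whitney decomposition of $\Omega$ into non-overlapping Euclidean dyadic cubes $I$ with $4\diam I\le\dist(I,E)\le40\diam I$. The {\tt Whitney region} $\U_Q$ of $Q\in\D$ is the union of those $I\in\mathcal{W}$ for which
$$\ell(I)/8\le\ell(Q)\le8\ell(I)\quad\text{and}\quad\dist(Q,I)\le\beta\ell(Q).$$
The {\tt truncated cone} at $x\in Q$ is $\Gamma_Q(x):=\bigcup_{R:\,x\in R\subseteq Q}\U_R$.
\end{definition}

As in \cite{GM}, the aperture $\beta$ is a fixed, sufficiently large constant. What we need from it, as does \cite[Section 3.4]{GM}, is that
\begin{equation}\label{cover}
\text{the regions $\U_Q$ cover $\Omega$ if $E$ is unbounded, and $\{0<\delta<2^{-k_0}\}$ if $E$ is bounded.}
\end{equation}
Any $\beta\ge40\sqrt{n+1}$ will do, since then $I\subset\U_Q$ whenever $\ell(Q)=\ell(I)$ and $Q$ contains a point of $E$ nearest to $I$.

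\begin{definition}\label{deftheta}
Let $\Theta f(Y):=\int_E\psi(Y,y)f(y)\,d\sigma(y)$, where $\psi$ is a measurable function on $\Omega\times E$ such that, for some $\alpha>0$,
\begin{align}
|\psi(Y,y)|&\lesssim\frac{\delta(Y)^\alpha}{|Y-y|^{n+\alpha}},\label{size}\\
|\psi(Y,y)-\psi(Y,y')|&\lesssim\frac{|y-y'|^\alpha}{|Y-y|^{n+\alpha}}\quad\text{if }2|y-y'|\le|Y-y|.\label{holder}
\end{align}
\end{definition}

\begin{properties}
Put $\omega_k(x,y):=2^{-k\alpha}(2^{-k}+|x-y|)^{-n-\alpha}$. Splitting $E$ into dyadic annuli around $x$ gives
\begin{equation}\label{poisson}
\int_E\omega_k(x,y)|h(y)|\,d\sigma(y)\lesssim\M h(x),\qquad
\int_{|x-y|\ge r}\omega_k(x,y)\,d\sigma(y)\lesssim\Big(\frac{2^{-k}}{r}\Big)^{\alpha}.
\end{equation}
In particular $\int_E\omega_k(x,y)\,d\sigma(y)\lesssim1$.

Let $x\in R\in\D_k$ and $Y\in\U_R$. Then $\delta(Y)\approx2^{-k}$ and $|Y-x|\lesssim2^{-k}$, so $|Y-y|\approx2^{-k}+|x-y|$ for every $y\in E$. Consequently
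\begin{align}
|\psi(Y,y)|&\lesssim\omega_k(x,y),\label{size2}\\
|\psi(Y,y)-\psi(Y,y')|&\lesssim2^{-\alpha(j-k)}\omega_k(x,y)\quad\text{if }y,y'\in S\in\D_j,\ j\ge k.\label{holder2}
\end{align}
Indeed, \eqref{holder2} follows from \eqref{holder} if $2|y-y'|\le|Y-y|$. Otherwise $2^{-k}+|x-y|\lesssim2^{-j}\le2^{-k}$, so the right side of \eqref{holder2} is comparable to $\delta(Y)^{-n}$, and \eqref{size} suffices.
\end{properties}

We can now state the theorem of \cite{GM}.

\begin{theorem}\label{main}
Let $E\in ADR$, let $\Theta$ be as in Definition \ref{deftheta}, and let $1<p<\infty$ and $0<C_0<\infty$. Assume that for each $Q\in\D$ there is a function $b_Q$ on $E$ with
\begin{align}
&\Big|\int_Qb_Q\,d\sigma\Big|\ge\frac{1}{C_0}\sigma(Q),\label{b1}\\
&\int_E|b_Q|^p\,d\sigma\le C_0\sigma(Q),\label{b2}\\
&\int_Q\Big(\iint_{\Gamma_Q(x)}|\Theta b_Q(Y)|^2\frac{dY}{\delta(Y)^{n+1}}\Big)^{p/2}d\sigma(x)\le C_0\sigma(Q).\label{b3}
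\end{align}
Then, for every $f\in L^2(E,\sigma)$,
\begin{equation}\label{sfe}
\iint_\Omega|\Theta f(Y)|^2\frac{dY}{\delta(Y)}\lesssim\int_E|f|^2\,d\sigma.
\end{equation}
\end{theorem}

Section \ref{s3} proves the theorem for unbounded $E$. Its estimates are written so as to hold for bounded $E$ as well, and Section \ref{s4} adds the one further estimate needed in that case.

\section{Proof of Theorem \ref{main} for an unbounded $ADR$ set}\label{s3}

For $R\in\D$ and a function $H$ on $\Omega$, let
$$\|H\|_R:=\Big(\iint_{\U_R}|H(Y)|^2\frac{dY}{\delta(Y)^{n+1}}\Big)^{1/2}.$$
Since $\U_R$ has volume $\lesssim\ell(R)^{n+1}$ and $\delta\approx\ell(R)$ on it, we have $\|H\|_R\lesssim\sup_{\U_R}|H|$. We define the Coifman-Meyer error and two square functions by
$$\rho_R(f):=\|\Theta f-(\Av_Rf)\,\Theta1\|_R,$$
$$Gf(x):=\Big(\sum_{R\ni x}\rho_R(f)^2\Big)^{1/2},\qquad
S_Qf(x):=\Big(\sum_{R:\,x\in R\subseteq Q}\|\Theta f\|_R^2\Big)^{1/2}.$$
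The proof rests on two lemmas. The first uses only the kernel estimates.

\begin{lemma}\label{error}
If $1<q\le2$, then $\|Gf\|_q\lesssim\|f\|_q$ for all $f\in L^q(E,\sigma)$.
\end{lemma}

\begin{lemma}\label{portion}
Under the hypotheses of Theorem \ref{main} there are constants $\kappa,N>0$ such that, for every $Q\in\D$, the set
$$F_Q:=\{x\in Q:S_Q1(x)\le N\}$$
satisfies $\sigma(F_Q)\ge\kappa\,\sigma(Q)$.
\end{lemma}

\begin{remark}
Essentially the same two statements occur as intermediate steps in \cite[Sections 3.1 and 3.3]{GM}. We prove both in full.
\end{remark}

We prove Lemma \ref{error} first, and apply it to $b_Q$ to obtain Lemma \ref{portion}. The theorem then follows from Lemma \ref{portion} and the case $q=2$ of Lemma \ref{error}.

\subsection{Proof of Lemma \ref{error}}

Since $G$ is sublinear, we may assume that $f\ge0$ and $\|f\|_q=1$. Let
$$f_j:=\sum_{S\in\D_j}(\Av_Sf)1_S,\qquad d_j:=f_{j+1}-f_j,\qquad G_kh:=\sum_{R\in\D_k}\rho_R(h)1_R,$$
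so that $(Gf)^2=\sum_k(G_kf)^2$. If $E$ is bounded, we put $f_{k_0-1}:=0$ and let $j$ run over $j\ge k_0-1$.

We have $\|f_j\|_q\le1$, and $f_j\to f$ in $L^q$ as $j\to\infty$, by the density of continuous functions with compact support. If $E$ is unbounded, then $f_j\lesssim2^{jn/q}\to0$ uniformly as $j\to-\infty$. For fixed $R$ and $Y$, the functional $h\mapsto\Theta h(Y)-(\Av_Rh)\Theta1(Y)$ is integration against a function in $L^1\cap L^\infty$. Its value at $f$ is therefore the sum of its values at the $d_j$, and so
\begin{equation}\label{expand}
G_kf\le\sum_jG_kd_j.
\end{equation}

\smallskip
\noindent{\it Step 1: convexity.} Set
$$v_j:=f_{j+1}^q-f_j^q-qf_j^{q-1}d_j,\qquad w:=(\M f)^{2-q}.$$
The function $v_j$ is nonnegative and constant on the cubes of $\D_{j+1}$. Where $d_j\neq0$, Taylor's formula gives $v_j=\frac12q(q-1)\xi^{q-2}d_j^2$ for some $\xi$ between $f_j$ and $f_{j+1}$, and $\xi\lesssim\M f$ by \eqref{avg}. Moreover $\int_Ef_j^{q-1}d_j\,d\sigma=0$, so the integrals of the $v_j$ telescope. Thus
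\begin{equation}\label{convex}
d_j^2\lesssim v_jw\qquad\text{and}\qquad\sum_j\int_Ev_j\,d\sigma\le1.
\end{equation}
(For $q=2$ we have $v_j=d_j^2$ and $w=1$, and this is just orthogonality.)

\smallskip
\noindent{\it Step 2: one pair of scales.} Define a symmetric kernel $K_{jk}\le\omega_k$ by
$$K_{jk}(x,y):=\begin{cases}
2^{-\alpha(j-k)}\omega_k(x,y)&\text{if }j\ge k,\\
\omega_k(x,y)&\text{if $j<k$ and $x,y$ lie in different cubes of }\D_{j+1},\\
0&\text{otherwise.}
\end{cases}$$
We claim that, with $\gamma:=\min(\alpha,\eta)/4$,
\begin{align}
&G_kd_j(x)\lesssim\int_EK_{jk}(x,y)\big(|d_j(x)|+|d_j(y)|\big)\,d\sigma(y),\label{point}\\
&\int_S\int_EK_{jk}(x,y)\,d\sigma(y)\,d\sigma(x)\lesssim2^{-2\gamma|j-k|}\sigma(S),\qquad S\in\D_{j+1}.\label{small}
\end{align}
Let $x\in R\in\D_k$ and $Y\in\U_R$.

Suppose that $j\ge k$. Then $d_j$ has mean zero on every cube $P\in\D_j$. Hence $\Av_Rd_j=0$ and, choosing points $y_P\in P$,
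$$\Theta d_j(Y)=\sum_{P\in\D_j}\int_P\big(\psi(Y,y)-\psi(Y,y_P)\big)d_j(y)\,d\sigma(y).$$
So \eqref{point} follows from \eqref{holder2}, and \eqref{small} is immediate from \eqref{poisson}.

Suppose that $j<k$. Then $d_j$ is constant on $R$, so
$$\Theta d_j(Y)-(\Av_Rd_j)\Theta1(Y)=\int_E\psi(Y,y)\big(d_j(y)-d_j(x)\big)\,d\sigma(y).$$
The integrand vanishes when $x$ and $y$ lie in the same cube of $\D_{j+1}$, so \eqref{point} follows from \eqref{size2}. For \eqref{small}, define $\tau\in(0,1]$ by $2^{-k}=\tau^2\ell(S)$. By Lemma \ref{grid}(3), the points $x\in S$ with $\dist(x,E\setminus S)\le\tau\ell(S)$ contribute $\lesssim\tau^\eta\sigma(S)$. At the other points of $S$ the inner integral is $\lesssim\tau^\alpha$, by \eqref{poisson}. Since $\tau\approx2^{-(k-j)/2}$, the claim is proved.

\smallskip
\noindent{\it Step 3: summation.} Let $W:=w+\M w$. By \eqref{poisson},
$$\int_EK_{jk}(x,y)\big(w(x)+w(y)\big)\,d\sigma(y)\lesssim W(x).$$
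Together with \eqref{point}, the bound $|d_j|\lesssim(v_jw)^{1/2}$ and the Cauchy-Schwarz inequality, this yields
$$G_kd_j(x)^2\lesssim W(x)\int_EK_{jk}(x,y)\big(v_j(x)+v_j(y)\big)\,d\sigma(y).$$
We divide by $W(x)$, which is positive and finite almost everywhere, and integrate. Since $K_{jk}$ is symmetric and $v_j$ is constant on the cubes of $\D_{j+1}$, \eqref{small} gives
$$\int_E(G_kd_j)^2\,\frac{d\sigma}{W}\lesssim2^{-2\gamma|j-k|}\int_Ev_j\,d\sigma.$$
Now use \eqref{expand}, the triangle inequality in $L^2(d\sigma/W)$, Young's inequality for sequences, and \eqref{convex}:
$$\int_E(Gf)^2\,\frac{d\sigma}{W}\lesssim\sum_k\bigg(\sum_j2^{-\gamma|j-k|}\Big(\int_Ev_j\,d\sigma\Big)^{1/2}\bigg)^2\lesssim\sum_j\int_Ev_j\,d\sigma\le1.$$
Finally, let $s:=q/(2-q)\in(1,\infty]$. By \eqref{HL}, $\|W\|_s\lesssim\|w\|_s=\|\M f\|_q^{2-q}\lesssim1$. As $2/q=1+1/s$, H\"older's inequality gives
$$\|Gf\|_q^2\le\|W\|_s\int_E(Gf)^2\,\frac{d\sigma}{W}\lesssim1.$$
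This proves Lemma \ref{error}.\qed

\subsection{Proof of Lemma \ref{portion}}

Fix $Q$ and write $b=b_Q$. For a given $x$, each Whitney cube is one of those making up $\U_R$ for at most seven cubes $R\ni x$. Hence \eqref{b3} implies
\begin{equation}\label{b4}
\int_Q(S_Qb)^p\,d\sigma\lesssim\sigma(Q).
\end{equation}

We may assume that $p\le2$. Indeed, if $p>2$, let $b'$ be equal to $b$ where $\dist(\cdot,Q)\le\ell(Q)$, and zero elsewhere. For $x\in R\subseteq Q$ and $Y\in\U_R$, \eqref{size2}, H\"older's inequality and \eqref{b2} give
$$|\Theta(b-b')(Y)|\lesssim\int_{|x-y|>\ell(Q)}\frac{\ell(R)^\alpha|b(y)|}{|x-y|^{n+\alpha}}\,d\sigma(y)
\lesssim\frac{\ell(R)^\alpha\|b\|_p}{\ell(Q)^{\alpha+n/p}}\lesssim\Big(\frac{\ell(R)}{\ell(Q)}\Big)^\alpha.$$
Thus $S_Qb'\lesssim S_Qb+1$ on $Q$. By H\"older's inequality, $b'$ satisfies \eqref{b1}, \eqref{b2} and \eqref{b4} with $p=2$ and larger constants, and we use it in place of $b$.

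Let $\{Q_i\}$ be the maximal subcubes of $Q$ with $|\Av_{Q_i}b|<1/(2C_0)$, and let $A:=Q\setminus\bigcup_iQ_i$. By \eqref{b1} and \eqref{b2},
$$\frac{\sigma(Q)}{C_0}\le\int_A|b|\,d\sigma+\sum_i\Big|\int_{Q_i}b\,d\sigma\Big|
\le\sigma(A)^{1-1/p}\big(C_0\sigma(Q)\big)^{1/p}+\frac{\sigma(Q)}{2C_0}.$$
Therefore $\sigma(A)\ge2\kappa\,\sigma(Q)$, where $\kappa>0$ depends only on $p$ and $C_0$.

If $x\in A$ and $x\in R\subseteq Q$, then $|\Av_Rb|\ge1/(2C_0)$, and so
$$\|\Theta1\|_R\le2C_0\,\|(\Av_Rb)\,\Theta1\|_R\le2C_0\big(\|\Theta b\|_R+\rho_R(b)\big).$$
Hence $S_Q1\le2C_0(S_Qb+Gb)$ on $A$. By \eqref{b4}, Lemma \ref{error} with $q=p$, and \eqref{b2},
$$\int_A(S_Q1)^p\,d\sigma\lesssim\sigma(Q).$$
Chebyshev's inequality now shows that $\sigma(A\setminus F_Q)\le\kappa\,\sigma(Q)$ for a large enough $N$ independent of $Q$. Thus $\sigma(F_Q)\ge\kappa\,\sigma(Q)$.\qed

\subsection{Conclusion of the proof}

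We observe that
\begin{equation}\label{key}
\sum_{Q\in\D}\|\Theta1\|_Q^2\,1_{F_Q}(x)\le N^2\qquad\text{for every }x\in E.
\end{equation}
To see this, take finitely many cubes $Q$ with $x\in F_Q$. They all contain $x$, so they are subcubes of the largest one among them, say $Q_0$. Their total contribution is at most $S_{Q_0}1(x)^2$, and this is at most $N^2$ because $x\in F_{Q_0}$.

Let $f\in L^2(E,\sigma)$. We have $\|\Theta f\|_Q\le\rho_Q(f)+|\Av_Qf|\,\|\Theta1\|_Q$. By Lemma \ref{portion} and \eqref{avg}, we also have $\sigma(Q)|\Av_Qf|^2\lesssim\int_{F_Q}(\M f)^2\,d\sigma$. Since $\delta^n\approx\sigma(Q)$ on $\U_Q$, it follows that
\begin{equation}\label{final}
\begin{split}
\sum_{Q\in\D}\iint_{\U_Q}|\Theta f(Y)|^2\frac{dY}{\delta(Y)}
&\lesssim\sum_{Q\in\D}\sigma(Q)\rho_Q(f)^2+\sum_{Q\in\D}\|\Theta1\|_Q^2\int_{F_Q}(\M f)^2\,d\sigma\\
&\le\|Gf\|_2^2+N^2\|\M f\|_2^2\lesssim\|f\|_2^2,
\end{split}
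\end{equation}
by \eqref{key}, Lemma \ref{error} with $q=2$, and \eqref{HL}. If $E$ is unbounded, then \eqref{cover} and \eqref{final} give \eqref{sfe}.\qed

\section{Proof of Theorem \ref{main} for a bounded $ADR$ set}\label{s4}

Estimate \eqref{final} was proved for bounded $E$ too. By \eqref{cover}, it only remains to treat the region where $\delta(Y)\ge r_0:=2^{-k_0}\approx\diam E$. Fix $x_0\in E$. In this region $r_0\le|Y-x_0|\approx\delta(Y)$, and \eqref{size} gives $|\Theta f(Y)|\lesssim\delta(Y)^{-n}\|f\|_1$. Since $\sigma(E)\lesssim r_0^n$,
$$\iint_{\{\delta\ge r_0\}}|\Theta f(Y)|^2\frac{dY}{\delta(Y)}
\lesssim\|f\|_1^2\iint_{|Y-x_0|\ge r_0}\frac{dY}{|Y-x_0|^{2n+1}}
\lesssim\frac{\sigma(E)}{r_0^n}\,\|f\|_2^2\lesssim\|f\|_2^2.$$
This completes the proof of Theorem \ref{main}.\qed

\end{document}
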